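\documentclass[11pt]{article}
\newtheorem{sect}{}[section]

\begin{document}

\title{Lifting Quandle Cycles to Rack Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that the boundary homomorphisms from quandle
homology to degeneration homology vanish in every degree.
The quandle complex is identified with a subcomplex of the rack complex
by a choice of basis, and no cancellation among boundary terms is used.
As an application, quandle cycles in low degrees are represented by colored
knot diagrams that have no exceptional points.
\end{abstract}

\section{Introduction}

Quandles are self-distributive structures whose axioms reflect the
Reidemeister moves. Their homology was introduced in \cite{CJKLS},
by dividing the rack complex of \cite{FRS1} by its degenerate chains.
The boundary homomorphisms
$\partial_*: H^{\rm Q}_{n+1}(X)\to H^{\rm D}_n(X)$
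of the resulting exact sequence were shown to vanish for $n=2$ in
\cite{CJKS}. Carter, Kamada and Saito represented quandle cycles by colored
diagrams with exceptional points \cite[Theorem~5.5]{CKS}, and they proved
the vanishing for $n=2,3$ by removing these points
\cite[Theorems~8.1 and 8.2]{CKS}. For $n=3$ their argument uses Seifert
surfaces and the cancellation of branch points.

The vanishing for all $n$ is due to Litherland and Nelson \cite{LN}, who
split the rack complex. Their splitting was written in \cite{NP} as
\begin{equation}\label{formula}
(x_1,\dots,x_n)\longmapsto
x_1\otimes(x_2-x_1)\otimes\cdots\otimes(x_n-x_{n-1}).
\end{equation}
The main labor is to show that this formula is compatible with the boundary.
It is done by an inductive calculation in \cite{LN}, by cancelling error terms
between faces in \cite{Prz}, and by commutation relations among
operators in \cite{LV}. The closest work to ours is that of Covez, Farinati,
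Lebed and Manchon \cite{CFLM}. Inside a differential graded bialgebra, they
split off the span of the products (\ref{formula}), and they see that it is a
subcomplex by describing it a second time, in terms of products of arbitrary
differences. The use of such products is their idea.

In this paper we dispense with (\ref{formula}). We start from the tensor
products of arbitrary differences, which each face map visibly preserves, and
we identify their span with the quandle complex by choosing a suitable basis in
one tensor factor at a time. Thus there is no chain map to verify, no
comparison of two spanning sets, and no auxiliary algebra. The theorem and the
subcomplex are known; our contribution is this proof. We then reverse the order
of \cite{CKS} and deduce the representation theorem from the vanishing theorem.
The gluing of cubes used there goes back to Fenn, Rourke and Sanderson
\cite{FRS1,FRS2}. The results of \cite{CKS} on bounding diagrams and
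equivalence moves are not treated.

Notation is fixed in Section~\ref{defsec}. The vanishing theorem is proved in
Section~\ref{bdrysec}, independently of what follows it. Colored diagrams are
recalled in Section~\ref{diagsec}, and the representation theorem is proved in
Section~\ref{repsec}.

\section{Definitions of the Chain Complexes}\label{defsec}

\begin{sect}{\bf Definition.\/}
{\rm
A {\it quandle\/} is a set $X$ with an operation $*$ for which every map
$a\mapsto a*b$ is bijective and the identities $a*a=a$ and
$(a*b)*c=(a*c)*(b*c)$ hold. Below, $X$ is any non-empty quandle, finite or
infinite.
}\end{sect}

\begin{sect}{\bf Definition.\/}
{\rm
Write $V$ for the free abelian group on $X$. The {\it rack complex\/} has
chain groups $C^{\rm R}_n=V^{\otimes n}$, with the $n$-tuples as a basis.
Its face maps and boundary are
\begin{eqnarray*}
d_i^0(x_1,\dots,x_n)&=&(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
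d_i^1(x_1,\dots,x_n)&=&(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_n),\\
\partial&=&\sum_{i=2}^n(-1)^i(d_i^0-d_i^1).
\end{eqnarray*}
Note that $d_1^0=d_1^1$. A tuple is {\it degenerate\/} if two consecutive
entries are equal. These tuples span a subcomplex $C^{\rm D}_*$, and the
quotient is the {\it quandle complex\/} $C^{\rm Q}_*$ \cite{CJKLS}.
So $C^{\rm Q}_n$ has the non-degenerate $n$-tuples as a basis.
We denote the projection by $j:C^{\rm R}_*\to C^{\rm Q}_*$.

For coefficients in an abelian group $G$, the boundary homomorphism
$$\partial_*:H^{\rm Q}_{n+1}(X;G)\to H^{\rm D}_n(X;G)$$
sends the class of a quandle cycle to the class of $\partial z$, where $z$ is
any rack chain that projects to the cycle.
}\end{sect}

\section{Vanishing of the Boundary Homomorphisms}\label{bdrysec}

\begin{sect}{\bf Definition.\/}
{\rm
Let $I\subset V$ consist of the elements whose coefficients add up to zero.
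For {\it each\/} $x\in X$, the differences $y-x$ with $y\ne x$ are a basis of
$I$, and $V={\bf Z}x\oplus I$. Put $C^{\rm N}_0=C^{\rm R}_0$ and
$$C^{\rm N}_n=V\otimes I^{\otimes(n-1)}\subset C^{\rm R}_n\qquad(n\ge1).$$
}\end{sect}

\begin{sect}{\bf Theorem.\/}\label{main}
The groups $C^{\rm N}_n$ form a subcomplex of $C^{\rm R}_*$, and $j$ maps it
isomorphically onto $C^{\rm Q}_*$. Consequently every quandle cycle lifts to a
rack cycle, and
$\partial_*:H^{\rm Q}_{n+1}(X;G)\to H^{\rm D}_n(X;G)$ is zero for all $n$ and
$G$.
\end{sect}
{\it Proof.\/}
(1) Let $u_1\in V$ and $u_2,\dots,u_n\in I$. Fix $i\ge2$ and write
$u_i=\sum_y a_y\,y$. Then $d_i^0$ kills $u_1\otimes\cdots\otimes u_n$, since
$\sum_y a_y=0$, and $d_i^1$ sends it to
$$\sum_y a_y\,(u_1*y)\otimes\cdots\otimes(u_{i-1}*y)\otimes
u_{i+1}\otimes\cdots\otimes u_n .$$
The linear map $u\mapsto u*y$ preserves the sum of the coefficients, so all
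factors after the first still lie in $I$. Hence $C^{\rm N}_*$ is a subcomplex.

(2) For $n\ge1$, concatenation induces a map
$\mu:C^{\rm Q}_n\otimes I\to C^{\rm Q}_{n+1}$, because a degenerate tuple stays
degenerate when it is extended. The domain is the direct sum of copies
$\vec{x}\otimes I$ of $I$, one for each non-degenerate
$\vec{x}=(x_1,\dots,x_n)$. In the copy indexed by $\vec{x}$, use the basis
$y-x_n$, $y\ne x_n$. As $(\vec{x},x_n)$ is degenerate,
$$\mu\bigl(\vec{x}\otimes(y-x_n)\bigr)=(\vec{x},y).$$
The right side runs exactly once through the non-degenerate $(n+1)$-tuples, so
$\mu$ is an isomorphism. Now $j:C^{\rm N}_n\to C^{\rm Q}_n$ is the identity for
$n\le1$, and in degree $n+1$ it is the composite
$$C^{\rm N}_{n+1}=C^{\rm N}_n\otimes I
\stackrel{j\otimes1}{\longrightarrow}C^{\rm Q}_n\otimes I
\stackrel{\mu}{\longrightarrow}C^{\rm Q}_{n+1}.$$
By induction it is an isomorphism in every degree.

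Its inverse $s$ is therefore a chain map. After tensoring with $G$, it lifts
any quandle cycle $\eta$ to a rack cycle $s(\eta)$, and
$\partial_*[\eta]=[\partial s(\eta)]=0$. $\Box$

\begin{sect}{\bf Remark.\/}
{\rm
The cases $n=2,3$ with $G={\bf Z}$ are Theorems~8.1 and 8.2 of \cite{CKS}, and
the decomposition $C^{\rm R}_*=C^{\rm N}_*\oplus C^{\rm D}_*$ is the splitting
theorem of \cite{LN}. The right side of (\ref{formula}) lies in $C^{\rm N}_n$,
and $j$ sends it to the class of $(x_1,\dots,x_n)$. So it equals
$s(x_1,\dots,x_n)$, and (\ref{formula}) is a chain map with no further
calculation.

One also has $C^{\rm N}_n=\bigcap_{i\ge2}\ker d_i^0$. Thus step (2) is a direct
proof of a special case of the classical normalization of simplicial abelian
groups (see \cite[Section~8.3]{Weibel}), for the simplicial structure that
deletes and repeats entries.
}\end{sect}

\begin{sect}{\bf Example.\/}\label{dihedral}
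{\rm
In the dihedral quandle $R_3=\{\alpha,\beta,\gamma\}$, the product of two
distinct elements is the third. The chain
$\eta=(\alpha,\beta,\gamma)+(\alpha,\gamma,\alpha)$ has boundary
$(\alpha,\alpha)-(\gamma,\gamma)$, so it is a quandle cycle but not a rack
cycle. Its lift is the rack cycle
$$s(\eta)=\eta+(\alpha,\alpha,\beta)-(\alpha,\beta,\beta)
-(\alpha,\gamma,\gamma)-(\alpha,\alpha,\alpha).$$
}\end{sect}

\section{Colored Diagrams and Colored Cubes}\label{diagsec}

We recall the diagrams of \cite{CKS}. Throughout, $m\in\{1,2,3\}$ is the
dimension of the ambient manifold.

\begin{sect}{\bf Definition.\/}
{\rm
In the cube $E=[-1,1]^m$, let $E_i$ be the sheet $t_i=0$, with its normal in
the direction of increasing $t_i$. For $k<l$ we regard $E_k$ as passing under
$E_l$, and we break it there.

An {\it abstract $(m-1)$-knot diagram\/} is a generic map, with normals and
crossing information, from a compact $(m-1)$-manifold $M$ into the interior of
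a compact oriented $m$-manifold $Y$. If $m=1$, then $Y$ is required to be
closed. Each non-exceptional point is the center of a copy of
$(E,E_1\cup\cdots\cup E_k)$ for some $0\le k\le m$, and is then called a
{\it $k$-fold point}. The {\it exceptional points\/} are the endpoints of $M$
when $m=2$. When $m=3$, they are the branch points and the points of the
{\it hems}, that is, of the boundary curves of $M$. A hem passes under any
sheet that it meets. The diagram is {\it closed\/} if $M$ is.
}\end{sect}

\begin{sect}{\bf Definition.\/}
{\rm
A {\it coloring\/} assigns elements of $X$ to the pieces of the broken sheets,
subject to one rule: on passing under a piece of color $b$ in the direction of
its normal, a color $a$ becomes $a*b$. A {\it shadow coloring\/} also colors
the complementary regions by this rule, as if they lay under all the sheets.
At an endpoint or a hem, the region and the sheet must have the same color.

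At a $k$-fold point, take the adjacent orthant from which all normals point
away. The {\it label\/} of the point is the list $(x_1,\dots,x_k)$ of the
colors on the walls of this orthant, from lowest to highest. For a shadow
coloring, the color $x_0$ of the orthant is put in front. An $m$-fold point has
sign $+1$ or $-1$ according as its normals, in the same order, form a positive
or a negative frame. (Ordering them from highest to lowest, as in \cite{CKS},
at most reverses the orientation of $Y$.) The diagram {\it represents\/} the
image in $C^{\rm Q}_*$ of the signed sum of the labels of its $m$-fold points.
}\end{sect}

The two kinds of coloring will be handled together. Let $\vec{x}$ stand for
$(x_1,\dots,x_m)$ or for $(x_0,\dots,x_m)$, and from now on let $d_i^\delta$
denote the face map that removes the entry named $x_i$. In the shadow case put
$E_0=E$.

\begin{sect}{\bf Lemma.\/}\label{cube}
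There is exactly one (shadow) coloring $E(\vec{x})$ of
$(E,E_1\cup\cdots\cup E_m)$ whose center has label $\vec{x}$. Its faces
$t_i=-1$ and $t_i=1$ are $E(d_i^0\vec{x})$ and $E(d_i^1\vec{x})$.
\end{sect}
{\it Proof.\/}
Every piece of $E_k$ is reached from the piece colored $x_k$ by moving in the
directions of the normals, which gives uniqueness. For existence, color the
point $t\in E_k$ by $(\cdots(x_k*x_{l_1})*\cdots)*x_{l_r}$, where
$l_1<\cdots<l_r$ are the indices $l>k$ with $t_l>0$. Passing under $E_l$
changes a color $\phi(a)$ to $\phi(a*x_l)$, where $\phi$ is the composite of
the multiplications by those $x_h$ with $h>l$ and $t_h>0$. By
self-distributivity $\phi(a*x_l)=\phi(a)*\phi(x_l)$, and $\phi(x_l)$ is the
color of $E_l$ at that place. So the rule holds. The centers of the two faces
have labels $d_i^0\vec{x}$ and $d_i^1\vec{x}$, and uniqueness in dimension
$m-1$ identifies the faces. $\Box$

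\medskip

Orient $E(\vec{x})$ by $\epsilon=\pm1$ times its standard orientation. The
boundary orientation of the face $F=E(d_i^\delta\vec{x})$ is then
${\rm sign}(F)=\epsilon(-1)^{i+\delta}$ times the orientation given by the
remaining coordinates. Hence
\begin{equation}\label{faces}
\partial(\epsilon\vec{x})=\pm\sum_F{\rm sign}(F)\,{\rm label}(F).
\end{equation}
The sum is over all $2m$ faces, and the sign in front is $+$ for colorings and
$-$ for shadow colorings.

\section{Representing Quandle Cycles}\label{repsec}

The next statement is Theorem~5.5 of \cite{CKS}, with the addition that
exceptional points are never needed in part (2).

\begin{sect}{\bf Theorem.\/}\label{rep}
Consider either colored closed abstract $n$-knot diagrams with $n=1,2$, or
shadow colored abstract $(n-1)$-knot diagrams with $n=1,2,3$.

(1) Each such diagram represents a quandle $(n+1)$-cycle.

(2) Each integral quandle $(n+1)$-cycle is represented by such a diagram, which
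can be taken closed and without exceptional points.
\end{sect}
{\it Proof.\/}
Here $m=n+1$ for colorings and $m=n$ for shadow colorings.

(1) Surround each $m$-fold point by a small cube. Outside the cubes, the
$(m-1)$-fold points form circles and arcs, on each of which the label is
constant. An arc ends at centers of faces or at exceptional points. If it joins
two faces, these have the same label. They have opposite signs, because the arc
carries the ordered normals out of a cube at one end and into a cube at the
other. If the arc ends at an exceptional point, its label is degenerate: it is
$(a,a)$ at an endpoint, $(b,b)$ or $(a,b,b)$ at a branch point, and $(a,a,b)$
at a hem. By (\ref{faces}), the signed sum of the labels of the $m$-fold points
has degenerate boundary.

(2) By Theorem~\ref{main}, the given cycle lifts to a rack cycle
$\sum_k\epsilon_k\vec{x}_k$ with $\epsilon_k=\pm1$. Take one cube
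$E(\vec{x}_k)$, oriented by $\epsilon_k$, for each term. By (\ref{faces}), all
the faces can be arranged in pairs with equal labels and opposite signs. Glue
each pair by the identity map in the remaining coordinates. The orientations of
the cubes are compatible, and by Lemma~\ref{cube} the sheets, normals, heights
and colors match.

For $m\le2$, intervals or squares whose faces are glued in pairs form a closed
manifold $Y$. For $m=3$, the gluings preserve the coordinate along each edge.
The wedges around an open edge therefore close up to a product
$D^2\times(-1,1)$, in which the diagram is the single sheet $D^2\times\{0\}$.
So the glued space is a manifold away from its vertices. Cutting small corners
off the cubes leaves a compact oriented manifold $Y$ whose boundary misses the
diagram.

In all cases the sheets $E_i$ are glued in pairs along all of their own faces,
so they form a closed manifold $M$, and there are no exceptional points. The
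$m$-fold points are the centers of the cubes. Their signed labels are the terms
$\epsilon_k\vec{x}_k$, so the diagram represents the given cycle. $\Box$

\begin{sect}{\bf Example.\/}
{\rm
The cycle $\eta$ of Example~\ref{dihedral} is drawn in \cite{CKS} as a shadow
colored arc with two crossings and two endpoints. The last three terms of
$s(\eta)$ are rack cycles by themselves, so $\eta+(\alpha,\alpha,\beta)$ is also
a rack cycle that lifts $\eta$. Gluing its three squares gives a closed diagram
for $\eta$, in which one degenerate crossing takes the place of the two
endpoints.
}\end{sect}

\begin{thebibliography}{99}

\bibitem{CJKLS}
J.S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito,
{\it Quandle cohomology and state-sum invariants of knotted curves and
surfaces}, Trans. Amer. Math. Soc. 355 (2003), 3947--3989.

\bibitem{CJKS}
J.S. Carter, D. Jelsovsky, S. Kamada and M. Saito,
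{\it Quandle homology groups, their Betti numbers, and virtual knots},
J. Pure Appl. Algebra 157 (2001), 135--155.

\bibitem{CKS}
J.S. Carter, S. Kamada and M. Saito,
{\it Geometric interpretations of quandle homology},
J. Knot Theory Ramifications 10 (2001), 345--386; arXiv:math/0006115.

\bibitem{CFLM}
S. Covez, M. Farinati, V. Lebed and D. Manchon,
{\it Bialgebraic approach to rack cohomology},
Algebr. Geom. Topol. 23 (2023), 1551--1582.

\bibitem{FRS1}
R. Fenn, C. Rourke and B. Sanderson,
{\it Trunks and classifying spaces},
Appl. Categ. Structures 3 (1995), 321--356.

\bibitem{FRS2}
R. Fenn, C. Rourke and B. Sanderson,
{\it The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

\bibitem{LV}
V. Lebed and L. Vendramin,
{\it Homology of left non-degenerate set-theoretic solutions to the
Yang--Baxter equation}, Adv. Math. 304 (2017), 1219--1261.

\bibitem{LN}
R.A. Litherland and S. Nelson,
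{\it The Betti numbers of some finite racks},
J. Pure Appl. Algebra 178 (2003), 187--202.

\bibitem{NP}
M. Niebrzydowski and J.H. Przytycki,
{\it Homology of dihedral quandles},
J. Pure Appl. Algebra 213 (2009), 742--755.

\bibitem{Prz}
J.H. Przytycki,
{\it Distributivity versus associativity in the homology theory of algebraic
structures}, Demonstratio Math. 44 (2011); arXiv:1109.4850.

\bibitem{Weibel}
C.A. Weibel, {\it An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
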